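\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statementD}{Statement (D)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}

\title{An elementary proof of the analytic mode expansion\\
at ODE blow-up for the focusing wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Donninger expands radial linear perturbations of the ODE blow-up
solution of $\chi_{tt}-\Delta\chi=\chi^p$ into analytic modes and a faster
decaying remainder. We prove it from one integration by parts and the variation
of constants formula for a matrix. No spectral theory of unbounded operators and
no special functions are used. The proof also shows that for $p=5$ and high
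regularity the statement needs a correction, because of a Jordan block. We prove
the corrected statement and give a counterexample to the original one. One
further energy identity gives the optimal decay rate of the remainder.
\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $p\ge3$ be an odd integer. The equation $\chi_{tt}-\Delta\chi=\chi^p$ on
$\mathbb R^{1+3}$ has the solution $\chi_T=c_0^{1/(p-1)}(T-t)^{-2/(p-1)}$, where
$c_0=2(p+1)/(p-1)^2$. Put
\[
 a=\frac{p+1}{p-1}\in(1,2],\qquad \mu=pc_0=a(a+1),\qquad
 \lambda_j^+=a-2j,\qquad \lambda_j^-=-a-1-2j .
\]
In the coordinates $\tau=-\log(T-t)$, $\rho=r/(T-t)$, radial linear perturbations
of $\chi_T$ evolve by the semigroup $S(\tau)$ on $\cH=L^2(0,1)^2$ generated by the
closure of
\begin{equation}\label{eq:system}
 L\bu=\begin{pmatrix}-\rho u_1'+u_2'+\mu\int_0^\rho u_2\\ u_1'-\rho u_2'\end{pmatrix},
 \qquad \bu\in C^1[0,1]^2,\quad u_1(0)=0 .
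\end{equation}
For an integer $k\ge1$ let
\[
 \cH^{2k}=\{\bu\in H^{2k}(0,1)^2:\ u_1^{(2j)}(0)=u_2^{(2j+1)}(0)=0
 \text{ for }0\le j<k\},
\]
with norm $\|\bu\|_{\cH^{2k}}^2=\|\bu\|_\cH^2+\|\bu^{(2k)}\|_\cH^2$. Throughout,
$\tau\ge0$, and constants $C$ depend only on $p$ and $k$. The main result of
Donninger \cite[Theorem 4.1]{D09} is the following.

\begin{statementD}
Let $\omega=\frac12+pc_0-2k$. Every $\bu\in\cH^{2k}$ can be written as
\[
 \bu=\sum_{j=0}^{k-1}\bigl(c_j^+\bu_j^++c_j^-\bu_j^-\bigr)+\bg,
 \qquad \|S(\tau)\bg\|_{\cH^{2k}}\le Ce^{\omega\tau}\|\bg\|_{\cH^{2k}},
\]
where $c_j^\pm\in\mathbb C$ and the $\bu_j^\pm\in\cH^{2k}$ are normalized analytic
eigenfunctions of $L$ with eigenvalues $\lambda_j^\pm$. In particular,
\begin{equation}\label{eq:particular}
 \|S(\tau)\bu\|_{\cH^{2k}}\le
 C\sum_{j=0}^{k-1}\bigl(|c_j^+|e^{\lambda_j^+\tau}+|c_j^-|e^{\lambda_j^-\tau}\bigr)
 +Ce^{\omega\tau}\|\bu\|_{\cH^{2k}} .
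\end{equation}
\end{statementD}

We prove (D) in every case in which it is true, and correct it in the others.

\begin{theorem}\label{thm:main}
\textup{(a)} If $p\ne5$ or $k\le3$, then \textup{(D)} holds.

\textup{(b)} If $p=5$ and $k\ge4$, then \textup{(D)} holds with the following change
for $j\ge2$: the function $\bu_j^+$ is only required to satisfy
$(L-\lambda_j^+)^2\bu_j^+=0$, and $e^{\lambda_j^+\tau}$ is replaced by
$(1+\tau)e^{\lambda_j^+\tau}$ in \eqref{eq:particular}. Without a change,
\textup{(D)} is false.

In both cases the $\bu_j^\pm$ are polynomials and the $c_j^\pm$ are bounded linear
functionals of $\bu$.
\end{theorem}

It is remarked in \cite{D09} that the exponent $\omega$ is not optimal. Our method
also gives the optimal one.

\begin{theorem}\label{thm:sharp}
For all odd $p\ge3$ and all $k\ge1$ there is a bounded projection $\widetilde P$ of
rank $2k$ on $\cH^{2k}$ such that
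\[
 \|S(\tau)\bg\|_{\cH^{2k}}\le Ce^{(\frac12-2k)\tau}\|\bg\|_{\cH^{2k}}
 \qquad\text{for all }\bg\in\ker\widetilde P .
\]
Its range is spanned by polynomial eigenfunctions (generalized ones if $p=5$) for
the eigenvalues $\lambda_0^+,\dots,\lambda_k^+$ and
$\lambda_0^-,\dots,\lambda_{k-2}^-$. No such estimate with a smaller exponent holds
on any subspace of finite codimension.
\end{theorem}

\subsection{Previous work}

The numbers $\lambda_j^\pm$ and the polynomial modes are due to Bizo\'n, Chmaj and
Tabor \cite{BCT} and to Galaktionov and Pohozaev \cite{GP}. The semigroup on $\cH$
was constructed in \cite{D10}.

The simplest earlier proof of (D) that I know is the original one \cite{D09}. It
constructs the evolution on $\cH^{2k}$ by solving a resolvent equation and applying
the Lumer--Phillips theorem, the bounded perturbation theorem and a theorem on
admissible subspaces. It locates the spectrum using the stability of the essential
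spectrum under compact perturbations and the known solutions of a Legendre-type
equation. It then forms Riesz projections, determines their ranks, and makes an
energy estimate on the complementary subspace.

Later work addresses related and more general questions. The nonlinear stability
theorems of Donninger and Sch\"orkhuber \cite{DS} and Ostermann \cite{O} also rest
on spectral analysis of a non-self-adjoint generator. Kadar and Li \cite{KL} prove
nonlinear stability without spectral theory, at high regularity and with a loss of
derivatives. Hintz and Xie \cite{HX} compute the analogous modes on de Sitter
space. Petersen \cite{P}, following Vasy's microlocal approach, expands smooth
solutions of a large class of scale-invariant wave equations in generalized modes.
He also shows that these modes are polynomial in space when the equation is
translation invariant.

\subsection{What is new}

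The simplification is to work only with polynomial data until the last step. On
polynomials the evolution is a matrix exponential, so no questions of domain or
regularity arise. The energy estimate controls the solution modulo a fixed
finite-dimensional space. The finite-dimensional part solves a forced linear ODE,
and the formula for its solution yields the projection and the decay estimate
together. None of the tools listed above is needed, except the energy estimate. In
particular, the spectrum of the generator is never determined.

Section~\ref{sec:proof} contains the whole proof of the expansion and uses no result
of the papers above. The counterexample (Section~\ref{sec:five}) and
Theorem~\ref{thm:sharp} (Section~\ref{sec:sharp}) are additions, which I have not
found in the literature.

The individual ingredients are old. The commutator identity in \eqref{eq:two} and
the use of the space $N$ below come from \cite{D09}. The reduction to one equation
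is d'Alembert's reflection, and \eqref{eq:P} is the Lyapunov--Perron formula from
the stability theory of ODEs.

\section{Proof of the expansion}\label{sec:proof}

Identify $\bu$ with the function $f$ on $(-1,1)$ given by
$f(\pm\rho)=u_2(\rho)\pm u_1(\rho)$. The boundary conditions in $\cH^{2k}$ say
exactly that the one-sided derivatives of $f$ of order less than $2k$ agree at $0$.
So, up to a factor $\sqrt2$ in the norms, $\cH$ becomes $L^2(-1,1)$, with norm
$\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $\cH^{2k}$ becomes
\[
 X=H^{2k}(-1,1),\qquad \|f\|_X^2=\|f\|^2+\|f^{(2k)}\|^2 .
\]
This norm is equivalent to the usual Sobolev norm, and polynomials are dense in $X$.
Adding and subtracting the rows of \eqref{eq:system} gives
\[
 Lf=(1-x)f'+\mu Jf,\qquad Jf(x)=\frac12\int_{-x}^{x}f(\xi)\,d\xi .
\]

\paragraph{Step 1. The modes.}
For $j\ge0$,
\[
 Lx^{2j}=-2j\,x^{2j}+\frac{\mu}{2j+1}\,x^{2j+1}+2j\,x^{2j-1},\qquad
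 Lx^{2j+1}=(2j+1)\bigl(x^{2j}-x^{2j+1}\bigr).
\]
Thus for every $n$ the polynomials of degree less than $2n$ are invariant under $L$,
and $S(\tau)$ acts on them as the matrix exponential $e^{\tau L}$.

Let $N$ be the space of polynomials of degree less than $2k$, and let $A=L|_N$. The
matrix of $A$ is block triangular, and its $j$th diagonal $2\times2$ block has
characteristic polynomial
\[
 (\lambda+2j)(\lambda+2j+1)-\mu=(\lambda-\lambda_j^+)(\lambda-\lambda_j^-).
\]
So the eigenvalues of $A$, with multiplicity, are the $\lambda_j^\pm$ with $j<k$.

None of them equals $\omega$. Indeed, each has the form $b-2j$ with $b$ rational and
$b^2+b=\mu$. Equality with $\omega$ would give $2b^2=4(k-j)-1$, and twice a
rational square is never an odd integer.

\paragraph{Step 2. The energy estimate.}
Let $f$ be a polynomial. Differentiating twice, and integrating by parts once, we
get
\begin{equation}\label{eq:two}
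 (Lf)''=(L-2)f'',\qquad
 \Re(Lf,f)=\tfrac12\|f\|^2-|f(-1)|^2+\mu\Re(Jf,f).
\end{equation}
By Cauchy--Schwarz, $\|Jf\|\le\|f\|$. The two identities therefore imply
\begin{equation}\label{eq:flow}
 (e^{\tau L}f)^{(2k)}=e^{-2k\tau}e^{\tau L}f^{(2k)},\qquad
 \|e^{\tau L}f\|\le e^{(\frac12+\mu)\tau}\|f\| .
\end{equation}
Let $\Pi$ be the $L^2$-orthogonal projection onto $N$. In $L^2$, the polynomial
$\Pi f$ is at least as close to $f$ as the Taylor polynomial of degree $2k-1$ at
$0$. Hence Taylor's formula gives $\|f-\Pi f\|_X\le C\|f^{(2k)}\|$. Write
\[
 S(\tau)f=y(\tau)+r(\tau),\qquad y(\tau)=\Pi S(\tau)f .
\]
Applying the last inequality to $S(\tau)f$ and using \eqref{eq:flow}, we obtain
\begin{equation}\label{eq:r}
 \|r(\tau)\|_X\le Ce^{\omega\tau}\|f\|_X .
\end{equation}

\paragraph{Step 3. The ODE.}
The function $y$ takes values in $N$, where all norms are equivalent. It solves
\[
 \dot y=Ay+h,\qquad h=\Pi Lr,\qquad
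 \|h(\tau)\|\le C\|r(\tau)\|_X\le Ce^{\omega\tau}\|f\|_X .
\]
Split $N=N_+\oplus N_-$ into the sums of the generalized eigenspaces of $A$ for the
eigenvalues above and below $\omega$. Denote components by subscripts $\pm$. There
is a $\delta>0$ such that for $s\ge0$
\[
 \|e^{-sA}|_{N_+}\|\le Ce^{-(\omega+\delta)s},\qquad
 \|e^{sA}|_{N_-}\|\le Ce^{(\omega-\delta)s}.
\]
We can therefore define
\begin{equation}\label{eq:P}
 Pf=y_+(0)+\int_0^\infty e^{-sA}h_+(s)\,ds\ \in N_+,
\end{equation}
and $\|Pf\|_X\le C\|f\|_X$. By variation of constants,
\[
 y(\tau)-e^{\tau A}Pf=e^{\tau A}y_-(0)+\int_0^\tau e^{(\tau-s)A}h_-(s)\,ds
 -\int_\tau^\infty e^{(\tau-s)A}h_+(s)\,ds .
\]
The first term is bounded by $Ce^{\omega\tau}\|f\|_X$, and both integrands by
$Ce^{\omega\tau}e^{-\delta|\tau-s|}\|f\|_X$. Adding \eqref{eq:r} gives
\begin{equation}\label{eq:main}
 \|S(\tau)(f-Pf)\|_X\le Ce^{\omega\tau}\|f\|_X .
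\end{equation}

\paragraph{Step 4. Conclusion.}
The map $P$ is linear. It is the identity on $N_+$, because $r=h=0$ for $f\in N_+$.
By density it extends to a bounded projection of $X$ onto $N_+$. If polynomials
$f_n$ tend to $f$ in $X$, then $S(\tau)(f_n-Pf_n)$ is Cauchy in $X$ by
\eqref{eq:main} and tends to $S(\tau)(f-Pf)$ in $L^2$. So \eqref{eq:main} holds for
all $f\in X$. Apply it to $g=f-Pf$, for which $Pg=0$:
\[
 f=Pf+g,\qquad Pf\in N_+,\qquad \|S(\tau)g\|_X\le Ce^{\omega\tau}\|g\|_X .
\]

It remains to expand $Pf$. A coincidence $\lambda_j^+=\lambda_i^-$ means
$2(j-i)=3+\frac4{p-1}$, that is, $p=5$ and $j=i+2$. The double eigenvalues are then
at most $-\frac52$, while $\omega=\frac{17}4-2k$ exceeds $-\frac52$ for $k\le3$.

So in case (a) all eigenvalues of $A$ on $N_+$ are simple, and $Pf$ is a unique
combination of the normalized eigenvectors. Set $c_j^\pm=0$ when
$\lambda_j^\pm<\omega$. This is the decomposition in (D), and
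\eqref{eq:particular} follows from the triangle inequality.

In case (b), each double eigenvalue $\lambda_j^+=\lambda_{j-2}^-$ has a
two-dimensional generalized eigenspace. Choose a normalized basis of it consisting
of an eigenvector $\bu_{j-2}^-$ and any second vector $\bu_j^+$. Then
$S(\tau)\bu_j^+=e^{\lambda_j^+\tau}\bigl(1+\tau(L-\lambda_j^+)\bigr)\bu_j^+$, and
the corrected statement follows in the same way. \qed

\begin{remark}[Linear stability]
For $k\ge4$, the number $\omega$ and all $\lambda_j^\pm$ other than
$\lambda_0^+,\lambda_1^+$ are smaller than $\lambda_1^+=-\frac{p-3}{p-1}$. So data
without the gauge mode, that is, with $c_0^+=0$, satisfy
$\|S(\tau)\bu\|_{\cH^{2k}}\le Ce^{-\frac{p-3}{p-1}\tau}\|\bu\|_{\cH^{2k}}$, and
$\bu_1^+$ attains this rate. This is the stability conclusion of \cite{D09}. It is
unaffected by the correction at $p=5$.
\end{remark}

\begin{remark}[Existence of $S$]
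The existence of the semigroup, which (D) presupposes, also follows from Step~2. By
\eqref{eq:flow}, the matrix exponentials extend to a strongly continuous semigroup
on $L^2$. A dense invariant subspace contained in the domain of a generator is a
core \cite[Proposition II.1.7]{EN}, so the generator is the closure of $L$ on
polynomials. This is also the closure of \eqref{eq:system}: the domain there lies
between the polynomials and $H^1(-1,1)$, polynomials are dense in $H^1$, and
$L:H^1\to L^2$ is bounded.
\end{remark}

\section{The correction at $p=5$ is necessary}\label{sec:five}

Let $p=5$, so that $\mu=\frac{15}4$, and put
\[
 \phi=1-\tfrac52x,\qquad w=x-2x^2+\tfrac13x^3+\tfrac23x^4+\tfrac15x^5 .
\]
Then $L\phi=-\frac52\phi$. Moreover
\[
 (1-x)w'=1-5x+5x^2+\tfrac53x^3-\tfrac53x^4-x^5,\qquad
 \mu Jw=-\tfrac52x^3+\tfrac12x^5,
\]
so $Lw=-\frac52w+\phi$. Hence $S(\tau)w=e^{-5\tau/2}(w+\tau\phi)$, whose value at
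$x=0$ is $\tau e^{-5\tau/2}$.

Suppose that (D) held for some $k\ge4$, so that $\omega\le-\frac{15}4$. Apply it to
$w$ and evaluate the solution at $x=0$, which is a bounded functional on $X$. This
gives
\[
 \tau=\sum_\lambda d_\lambda e^{(\lambda+5/2)\tau}+O(e^{-5\tau/4}),
\]
a finite sum over real $\lambda$ with constant coefficients $d_\lambda$. Such a sum
is either bounded or grows exponentially as $\tau\to\infty$, a contradiction. This
completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
The step of \cite{D09} that fails is Lemma~4.2, whose proof assumes that the
$\lambda_j^\pm$ are distinct. The coincidence of exponents is already visible in the
formal expansion for $p=5$ in \cite[Section 3]{BCT}. That expansion contains the
profile $\rho^2(1-\rho^2/5)$, a multiple of $Jw(\rho)/\rho$, but not the
accompanying term linear in $\tau$.

\section{The optimal rate}\label{sec:sharp}

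To prove Theorem~\ref{thm:sharp} we improve Step~2. Let $Q$ be the orthogonal
projection of $L^2(-1,1)$ onto $\{1,x\}^\perp$.

\begin{lemma}\label{lem:energy}
For every polynomial $f$ we have $\|QS(\tau)f\|\le2e^{\tau/2}\|f\|$.
\end{lemma}

\begin{proof}
Put $v=QS(\tau)f$, $\psi=Jv$, $\beta=v(-1)$ and
\[
 E=\|v\|^2-\mu\|\psi\|^2 .
\]
The function $\psi$ is odd, $\psi'$ is the even part of $v$, and $\psi(\pm1)=0$
because $v\perp1$. Wirtinger's inequality on $(0,1)$ gives
$\pi\|\psi\|\le\|\psi'\|\le\|v\|$. Since $\mu\le6$, it follows that
$\frac14\|v\|^2\le E\le\|v\|^2$.

The span of $1$ and $x$ is invariant under $L$, so $\dot v=QLv$. Integration by
parts gives $\int_{-1}^1Lv=-2\beta$. Hence, for some scalar $\gamma=\gamma(\tau)$,
\[
 \dot v=(1-x)v'+\mu\psi+\beta+\gamma x .
\]
Apply $J$, which annihilates odd functions, and integrate by parts again. With
$v_{\rm odd}$ the odd part of $v$, we get
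\[
 \dot\psi=v_{\rm odd}-x\psi'+\psi+\beta x .
\]
Pair these two equations with $v$ and $\psi$ respectively. Using \eqref{eq:two},
$v\perp\{1,x\}$ and $\psi(\pm1)=0$, we find
\begin{align*}
 \tfrac12\tfrac{d}{d\tau}\|v\|^2&=\tfrac12\|v\|^2-|\beta|^2+\mu\Re(v,\psi),\\
 \tfrac12\tfrac{d}{d\tau}\|\psi\|^2&=\Re(v,\psi)+\tfrac32\|\psi\|^2+\Re(\beta x,\psi).
\end{align*}
The terms $\Re(v,\psi)$ cancel in $\dot E$. Since $\|x\|^2=\frac23$, completing the
square gives
\[
 \tfrac12\dot E=\tfrac12E-\mu\bigl\|\psi+\tfrac12\beta x\bigr\|^2
 -\bigl(1-\tfrac\mu6\bigr)|\beta|^2\le\tfrac12E .
\]
Thus $\frac14\|v\|^2\le E(\tau)\le e^\tau E(0)\le e^\tau\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Now let $\omega=\frac12-2k$, let $N$ be the space of polynomials of degree less than
$2k+2$, and let $\Pi$ be the $L^2$-orthogonal projection onto $N$.

Given a polynomial $f$, choose $q\in N$ with $q^{(2k)}=(1-Q)f^{(2k)}$ and
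$q^{(i)}(0)=f^{(i)}(0)$ for $i<2k$. The operator $1-\Pi$ is bounded on $X$ and
annihilates $q$. By Taylor's formula,
\[
 \|f-\Pi f\|_X\le C\|f-q\|_X\le C\|Qf^{(2k)}\| .
\]
Apply this to $S(\tau)f$. The first identity in \eqref{eq:flow} and
Lemma~\ref{lem:energy} then give \eqref{eq:r} for the new $N$ and $\omega$.

By Step~1, the eigenvalues of $L|_N$ are the $\lambda_j^\pm$ with $j\le k$. Since
$1<a\le2$, the eigenvalues $\lambda_{k-1}^-$ and $\lambda_k^-$ are strictly below
$\omega$, and the other $2k$ are strictly above it. Step~3 and the first paragraph
of Step~4 now apply word for word. They give the projection $\widetilde P$ and the
estimate.

For optimality, let $V\subset X$ have finite codimension, and fix $\tau>0$. The
space $V\cap C_c^\infty(1-2e^{-\tau},1)$ is infinite-dimensional. It therefore
contains functions $f_n$ for which the $z_n=f_n^{(2k)}$ are orthonormal in $L^2$.
Taylor's formula at $x=1$ gives $\|f_n\|_X\le C$, with $C$ independent of $\tau$.

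The flow of $(1-x)\partial_x$ is $S_0(\tau)z(x)=z(1-e^{-\tau}(1-x))$. By the choice
of supports, $\|S_0(\tau)z_n\|=e^{\tau/2}$. Duhamel's formula reads
\[
 S(\tau)z_n=S_0(\tau)z_n+\mu\int_0^\tau S_0(\tau-s)JS(s)z_n\,ds .
\]
Since $z_n\to0$ weakly and $J$ is compact on $L^2$, the integral tends to $0$ by
dominated convergence. The first identity in \eqref{eq:flow} extends to $X$ by
density, so
\[
 \|S(\tau)f_n\|_X\ge e^{-2k\tau}\|S(\tau)z_n\|\longrightarrow e^{(\frac12-2k)\tau}
 \qquad(n\to\infty).
\]
Hence the norm of $S(\tau):V\to X$ is at least $C^{-1}e^{(\frac12-2k)\tau}$ for
every $\tau>0$.
\end{proof}

\end{document}
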